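\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=30mm]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\mA}{\mathcal A}
\newcommand{\mB}{\mathcal B}
\newcommand{\mC}{\mathcal C}
\newcommand{\mI}{\mathcal I}
\newcommand{\mJ}{\mathcal J}
\newcommand{\mM}{\mathcal M}
\newcommand{\mV}{\mathcal V}
\newcommand{\bC}{\mathbb C}
\newcommand{\bN}{\mathbb N}
\newcommand{\bT}{\mathbb T}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\nA}[1]{\lVert#1\rVert_{\mA}}
\newcommand{\nB}[1]{\lVert#1\rVert_{\mB}}
\newcommand{\nP}[1]{\lVert#1\rVert_{\mA'}}
\newcommand{\nD}[1]{\lVert#1\rVert_{D}}
\newcommand{\br}[1]{\langle#1\rangle}
\newcommand{\inv}{^{-1}}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\tr}{tr}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
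\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{ex}[thm]{Example}
\newtheorem*{rem}{Remark}

\begin{document}

\begin{abstract}
Smooth subalgebras of $C^*$-algebras admit norm-controlled inversion.
We prove a converse. A matrix normed $*$-subalgebra has polynomial norm
control, uniformly in the size of the matrices, if and only if its norm
satisfies a weak product rule and it is tied to the Lipschitz algebra of
a self-adjoint operator by a Bernstein and a Jackson inequality. Such an
algebra is reached from the $C^*$-algebra by passing finitely many times
to a differential subalgebra. For arbitrary Banach algebras, without
matrix norms or an involution, polynomial norm control still produces a
chain of differential subalgebras.
\end{abstract}

\title{Polynomial Norm Control Implies Smoothness}
\author{Claude}
\date{Autonomous unpublished manuscript}
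\maketitle

\section{Introduction}

A subalgebra $\mA$ of a Banach algebra $\mB$ admits norm-controlled
inversion if $\nA{a\inv}$ can be bounded in terms of $\nA a$ and
$\nB{a\inv}$. Bounds of this kind are usually derived from some form of
smoothness. We will show that a polynomial bound can arise in no other
way.

The model case is $\mA=C^1(\bT)$ inside $\mB=C(\bT)$. The product rule
for the derivative gives
\begin{equation}\label{eq:diff}
 \nA{ab}\le C\big(\nA a\nB b+\nB a\nA b\big),
\end{equation}
and the quotient rule gives, with $N=1$,
\begin{equation}\label{eq:pnc}
 \nA{a\inv}\le C\,\nA a^{N}\,\nB{a\inv}^{N+1}.
\end{equation}
An algebra with \eqref{eq:diff} is called a \emph{differential
subalgebra}, and \eqref{eq:pnc} is \emph{polynomial norm control} of
degree $N$. Now suppose that we are given nothing but \eqref{eq:pnc}.
Can we recover a product rule? Can we recover a derivative?

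The passage from smoothness to inversion is well understood.
Differential norms go back to Blackadar and Cuntz~\cite{BC91}, and
Kissin and Shulman~\cite{KS94} considered finite chains of them.
Nikolski~\cite{Nik99} showed that the Wiener algebra has no norm
control; see~\cite{Ohr26} for recent progress on his problem.
Gr\"ochenig and Klotz~\cite{GK1} proved that every differential
$*$-subalgebra of a $C^*$-algebra has norm control, with a
quasi-polynomial bound. Polynomial bounds are known for algebras defined
by derivations and automorphism groups~\cite{GK2} and for algebras of
matrices with off-diagonal decay~\cite{SS19}. Extending work of
Sun~\cite{Sun05}, Shin and Sun~\cite{SS} obtained norm control from the
weaker \emph{power inequality}
\begin{equation}\label{eq:power}
 \nA{a^m}\le C\,\nA a^{m-\theta}\,\nB a^{\theta}
 \qquad\text{for some } m\ge2,\ 0<\theta\le1 .
\end{equation}
They also observed that \eqref{eq:power} holds for a differential
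subalgebra of a differential subalgebra.

These conditions are all sufficient. The program of~\cite{GK1} asks what
smoothness should mean in an abstract Banach algebra and which kinds of
it give norm control. A complete answer requires a converse, and we are
not aware of one in the literature.

Our main result is such a converse. In noncommutative geometry the
derivative of $b$ is a commutator $[D,b]$ with a self-adjoint operator,
the Dirac operator. We write $L_D(b)$ for the norm of this commutator,
$\nD b=\nB b+L_D(b)$, and $\Lip(D)=\{b\in\mB:L_D(b)<\infty\}$. Precise
definitions are given in Section~2.

\begin{thm}\label{main1}
Let $\mA$ be a matrix normed $*$-subalgebra of a unital $C^*$-algebra
$\mB$. The following are equivalent.
\begin{itemize}
\item[(a)] The algebras $M_n(\mA)\subseteq M_n(\mB)$ have polynomial
norm control with constants independent of $n$.
\item[(b)] The algebras $M_n(\mA)$ satisfy the power inequality with
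constants independent of $n$. Moreover, there are a faithful
representation of $\mB$, a self-adjoint operator $D$ on its Hilbert
space, and constants $C,K$ such that for all $n$
\begin{equation}\label{eq:bern}
 L_D(a)\le\nA a\qquad\text{for } a\in M_n(\mA),
\end{equation}
and such that for $b\in M_n(\mB)$ with $\nD b\le1$ and $0<t\le1$ there
is $a\in M_n(\mA)$ with
\begin{equation}\label{eq:jack}
 \nB{b-a}\le t\qquad\text{and}\qquad \nA a\le Ct^{-K}.
\end{equation}
\end{itemize}
If these conditions hold, then there is a finite chain of Banach
$*$-algebras
\[
 \mA=\mA_0\subseteq\mA_1\subseteq\dots\subseteq\mA_k=\Lip(D)\subseteq\mB
\]
in which every member is a differential subalgebra of the next one.
\end{thm}

The chain comes from a second theorem, which needs neither matrices nor
an involution.

\begin{thm}\label{main2}
For unital Banach algebras $\mA\subseteq\mB$ the following are
equivalent.
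\begin{itemize}
\item[(a)] There are $C\ge2$, $M\ge0$, $N\in\bN$ such that for all
$t\ge1$ the conditions $\nA x\le t$ and $\nB x\le C\inv t^{-M}$ imply
$(e-x)\inv\in\mA$ and $\nA{(e-x)\inv}\le Ct^N$.
\item[(b)] The power inequality \eqref{eq:power} holds.
\item[(c)] There are $d\ge2$, $0<\theta\le1$ and $C$ such that for all
non-zero $a_1,\dots,a_d\in\mA$
\begin{equation}\label{eq:prod}
 \nA{a_1\cdots a_d}\le C\prod_{j=1}^d\nA{a_j}\cdot
 \max_j\Big(\frac{\nB{a_j}}{\nA{a_j}}\Big)^{\theta}.
\end{equation}
\item[(d)] There are Banach algebras
$\mA=\mA_0\subseteq\mA_1\subseteq\mA_2\subseteq\dots\subseteq\mB$, each a
differential subalgebra of the next one, and numbers
$\epsilon_j\in(0,1]$ with $\epsilon_j\to0$, such that
\begin{equation}\label{eq:LK}
 \norm a_{\mA_j}\le\nA a^{\epsilon_j}\,\nB a^{1-\epsilon_j}
 \qquad\text{for all } a\in\mA .
\end{equation}
\end{itemize}
Polynomial norm control of degree $N$ implies all four conditions, and
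\eqref{eq:prod} then holds with $\theta=1$ and $d=(N+1)^2$.
\end{thm}

We add some comments on the two statements.

(i) Inequalities \eqref{eq:bern} and \eqref{eq:jack} are of Bernstein
and Jackson type. Every element of $\mA$ is Lipschitz, and every
Lipschitz element is approximated by elements of $\mA$ at a polynomial
rate. No derivation, group action or filtration is assumed in
Theorem~\ref{main1}(a). The operator $D$ is constructed from the norm.

(ii) By Theorem~\ref{main2}, the hypothesis \eqref{eq:diff}
of~\cite{GK1} is, up to iteration, necessary for polynomial norm control.
The theorem also shows that the more general class of Shin and Sun
consists exactly of the algebras built from Leibniz inequalities
\eqref{eq:diff} and Landau--Kolmogorov inequalities \eqref{eq:LK}.

(iii) Iteration cannot be avoided. Rieffel~\cite{Rie10} asked whether
the product rule implies the quotient rule. In the opposite direction,
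Example~\ref{ex:pauli} satisfies the quotient rule but not
\eqref{eq:diff}. The smallest number of factors that works in
\eqref{eq:prod} for all algebras of degree $N$ is exactly the
Nagata--Higman number $\nu(N+1)$ of ring theory.

(iv) Polynomial growth is the limit of the phenomenon. For every
superpolynomial rate there is a subalgebra of a commutative
$C^*$-algebra with norm control at this rate that violates all
conditions of Theorem~\ref{main2}.

(v) The proofs borrow from three other areas. The step from powers to
products is the Nagata--Higman theorem, whose use in Banach algebras was
studied by Dixon~\cite{Dix91}. The chain is built with a variant of
Bony's paraproduct~\cite{Bon81}. The Jackson inequality uses the cone
separation and the ``lurking isometry'' of Agler~\cite{Agl90}. That
argument is modelled on the proof that the adversary bound characterizes
quantum query complexity~\cite{Rei09}, in the form given by Belovs,
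Jeffery and Yolcu~\cite{BJY24}.

Section~2 fixes the definitions and derives the product rule
\eqref{eq:prod}. Section~3 constructs the chain and completes the proof
of Theorem~\ref{main2}. In Section~4 we construct $D$ and prove
Theorem~\ref{main1}. The last section contains the examples behind (iii)
and (iv) and a question that we leave open.

\section{What is Polynomial Norm Control?}

By a \emph{pair} $\mA\subseteq\mB$ we mean two complex Banach algebras
with a common unit $e$ of norm one, such that $\nB a\le\nA a$ for
$a\in\mA$. This normalization is assumed for all inclusions of Banach
algebras.

\begin{defn}
(i) A pair has \emph{polynomial norm control of degree $N\in\bN$} if
every $a\in\mA$ that is invertible in $\mB$ is invertible in $\mA$ and
satisfies \eqref{eq:pnc}.

(ii) A unital $*$-subalgebra $\mA$ of a $C^*$-algebra $\mB$ is
\emph{matrix normed} if each $M_n(\mA)$ carries a norm $\nA\cdot$ such
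that $M_n(\mA)\subseteq M_n(\mB)$ is a pair and
\[
 \nA{a^*}=\nA a,\qquad \nA{a\oplus b}=\max\{\nA a,\nA b\},\qquad
 \nA{\alpha a\beta}\le\norm\alpha\,\nA a\,\norm\beta
\]
for scalar matrices $\alpha,\beta$ of compatible sizes.
\end{defn}

In terms of Nikolski's function
$\phi(\delta)=\sup\{\nA{a\inv}:\nA a\le1,\ \nB{a\inv}\le1/\delta\}$,
part (i) says that $\phi(\delta)=O(\delta^{-N-1})$. The algebras in (ii)
are the operator $*$-algebras of noncommutative geometry~\cite{BKM18}.
For example, $C^k(\bT)$ is matrix normed by the operator norm of the
upper triangular matrix $\big(f^{(l-j)}/(l-j)!\big)_{0\le j\le l\le k}$,
and inverting this matrix gives \eqref{eq:pnc} with $N=k$ on all matrix
levels.

For $s\ge0$ set
\[
 U_s=\{x\in\mA:\nA x\le1,\ \nB x\le2^{-s}\}.
\]
These sets are absolutely convex and decrease with $s$. The set $U_0$ is
the unit ball of $\mA$, and $U_sU_{s'}\subseteq U_{s+s'}$. By
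homogeneity, \eqref{eq:prod} is equivalent to
\begin{equation}\tag{$L_d$}
 \nA{x_1\cdots x_d}\le C_0\,2^{-\theta s}
 \qquad\text{for all } s\ge0 \text{ and } x_1,\dots,x_d\in U_s .
\end{equation}
We always take $C_0\ge1$. In the following lemmas the constants in the
conclusion depend only on those in the hypothesis.

\begin{lem}\label{lem:cauchy}
Conditions \textup{(a)} and \textup{(b)} of Theorem~\ref{main2} are
equivalent. Polynomial norm control of degree $N$ implies
\eqref{eq:power} with $m=N+1$ and $\theta=1$.
\end{lem}

\begin{proof}
Assume (a), let $\nA a=1$, and put $\theta=1/(M+1)$ and
$t=(C\nB a)^{-\theta}$. If $t\ge1$, then (a) applies to $za$ for all
$|z|\le t$. Hence $z\mapsto(e-za)\inv$ is holomorphic with values in
$\mA$ and bounded by $Ct^N$ on this disc. Cauchy's inequality gives
\[
 \nA{a^{N+1}}\le Ct\inv=C(C\nB a)^\theta .
\]
For $t<1$ this bound is trivial. Thus (b) holds with $m=N+1$. Polynomial
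norm control implies (a) with $M=0$, because $\nB x\le1/2$ gives
$\nB{(e-x)\inv}\le2$.

Conversely, assume (b). If $\nA x\le t$ and $\nB x$ is at most a small
constant times $t^{-(m-\theta)/\theta}$, then $\nA{x^m}\le1/2$.
Therefore
\begin{equation}\label{eq:geom}
 (e-x)\inv=(e+x+\dots+x^{m-1})(e-x^m)\inv
\end{equation}
belongs to $\mA$ and has norm at most $2mt^{m-1}$.
\end{proof}

The next step rests on a classical theorem. Let $\nu(m)$ be the least
$d$ such that every associative complex algebra (without unit) in which
$x^m=0$ holds identically also satisfies $x_1\cdots x_d=0$. The theorem
of Nagata and Higman~\cite{Nag52,Hig56} says that $\nu(m)$ is finite. By
Kuzmin~\cite{Kuz75} and Razmyslov~\cite{Raz74},
\[
 \tfrac12m(m+1)\le\nu(m)\le m^2 .
\]

\begin{lem}\label{lem:NH}
The power inequality with exponents $m,\theta$ implies $(L_d)$ with the
same $\theta$ for every $d\ge\nu(m)$. Conversely, $(L_d)$ implies the
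power inequality with $m=d$.
\end{lem}

\begin{proof}
Apply the definition of $\nu(m)$ to the free algebra without unit on
$X_1,\dots,X_d$ modulo the ideal generated by all $m$-th powers. We
obtain an identity
\[
 X_1\cdots X_d=\sum_j\lambda_j\,v_jf_j^{\,m}w_j
\]
with finitely many scalars $\lambda_j$, possibly empty monomials
$v_j,w_j$, and polynomials $f_j$ without constant term. Substitute
$x_1,\dots,x_d\in U_s$. Every non-empty monomial takes a value in $U_s$.
So $f_j$ takes a value in $c_jU_s$, where $c_j$ is the sum of the moduli
of its coefficients. By \eqref{eq:power}, the $j$-th term has norm at
most $|\lambda_j|Cc_j^m2^{-\theta s}$. The converse is the case
$a_1=\dots=a_d$ of \eqref{eq:prod}.
\end{proof}

\begin{lem}\label{lem:long}
If $(L_d)$ holds, then there are $\alpha<1$ and $C_1\ge1$ such that
\[
 \nA{a_1\cdots a_r}\le(C_1\Lambda)^{dr^\alpha}
\]
whenever $\Lambda\ge1$, $\nB{a_j}\le1$ and $\nA{a_j}\le\Lambda$.
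\end{lem}

\begin{proof}
We may decrease $\theta$, so that $\rho=d-\theta>1$. By $(L_d)$, a
product of $d$ such elements has $\mA$-norm at most $C_0\Lambda^\rho$.
Put $C_1=C_0^{1/(\rho-1)}$. By induction, a product of $d^j$ factors has
norm at most $C_1\inv(C_1\Lambda)^{\rho^j}$. Take the least $j$ with
$d^j\ge r$, fill up with factors $e$, and set $\alpha=\log\rho/\log d$.
\end{proof}

\subsubsection*{Lipschitz algebras}
Let $\mB$ be a unital $C^*$-algebra of operators on $H$, and let $D$ be
self-adjoint on $H$. We let $D$ act diagonally on $H^n$ and define, for
$b\in M_n(\mB)$,
\[
 L_D(b)=\sup_{t\ne0}|t|\inv\norm{e^{itD}be^{-itD}-b}\in[0,\infty].
\]
For bounded $D$ this is $\norm{[D,b]}$. The definition shows that $L_D$
is lower semicontinuous, that $L_D(b^*)=L_D(b)$, and that
\begin{equation}\label{eq:rules}
 L_D(ab)\le L_D(a)\nB b+\nB aL_D(b),\qquad
 L_D(a\inv)\le\nB{a\inv}^2L_D(a).
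\end{equation}
In particular, $\Lip(D)$ is a Banach $*$-algebra with the norm
$\nD\cdot$, and it is a differential subalgebra of $\mB$.

\section{From the Product Rule to Differential Subalgebras}

\subsection{Removing one factor}
All intermediate algebras are obtained in the same way. Let
$G\subseteq\mA$ contain $U_0$ and lie in the unit ball of $\mB$. Assume
that every product of two elements of $G$ has the form $\lambda g$ with
$|\lambda|\le1$ and $g\in G$. Let $\mA[G]$ consist of all sums
\[
 b=\sum_j\lambda_jg_j,\qquad g_j\in G,\quad\sum_j|\lambda_j|<\infty ,
\]
taken in $\mB$. We call $\sum|\lambda_j|$ the \emph{mass} of the series
and define the norm of $b$ as the infimum of all masses. As a quotient
of $\ell^1(G)$, the space $\mA[G]$ is complete. It is a Banach algebra,
and $\mA\subseteq\mA[G]\subseteq\mB$ are pairs. If $\mA$ and $\mB$ have
a common isometric involution, then all sets $G$ used below are
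self-adjoint, and $\mA[G]$ is a Banach $*$-algebra.

\begin{prop}\label{prop:step}
Assume that $\mA\subseteq\mB$ satisfies $(L_d)$ with exponent $\theta$,
and put $c=\theta/(14d)$. There is a Banach algebra
$\mA\subseteq\mA'\subseteq\mB$ such that
\begin{equation}\label{eq:step}
 \nA{ab}\le2\big(\nA a\nP b+\nP a\nA b\big)\qquad\text{for } a,b\in\mA .
\end{equation}
If $d\ge3$, then $\mA'\subseteq\mB$ satisfies $(L_{d-1})$. If $d=2$,
then $\nP a\le C\nA a^{1-\eta}\nB a^\eta$ for $a\in\mA$, where
$\eta=c/5$.
\end{prop}

The idea is to enlarge the unit ball by multiples of those elements that
almost annihilate $U_n$.

\begin{proof}
Put $\beta=\theta/2$, so that $7c\le\beta$ and $3cd\le\beta$.

\medskip
\textbf{Step 1.} \emph{Definition of $\mA'$.}
For integers $n\ge0$ let
\[
 Z_n=\{z\in U_{5n}:\nA{zu}\le2^{-\beta n}\text{ and }
 \nA{uz}\le2^{-\beta n}\text{ for all } u\in U_n\}.
\]
An \emph{atom of degree $n$} is an element
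\[
 g=2^{c(p+n+q)}\,xzy,\qquad z\in Z_n,\quad x\in U_p,\quad y\in U_q,
 \quad p,q\in\{0,\dots,n\}.
\]
The atoms of degree $0$ are the elements of $U_0$. An atom of degree $n$
lies in $2^{3cn}U_{5n}$ and satisfies
\begin{equation}\label{eq:atom}
 \nB g\le2^{-4n},\qquad
 \nA{gu},\ \nA{ug}\le2^{(3c-\beta)n}\quad\text{for } u\in U_n .
\end{equation}
We claim that, for an atom $g$ of degree $n$ and an integer
$0\le\ell\le n$,
\begin{equation}\label{eq:absorb}
 w\in2^{3c\ell}U_{4\ell}\quad\Longrightarrow\quad
 2^{c\ell}gw\ \text{ and }\ 2^{c\ell}wg\ \text{ are atoms}.
\end{equation}
Indeed, with $w=2^{3c\ell}u$ we have
$2^{c\ell}gw=2^{c(p+n+q+4\ell)}xz(yu)$ and $yu\in U_{q+4\ell}$. If
$q+4\ell\le n$, this is an atom of degree $n$. Otherwise $yu\in U_n$, so
the $\mA$-norm is at most $2^{(7c-\beta)n}\le1$, and we have an atom of
degree $0$. The argument for $wg$ is symmetric.

In particular, the product of atoms of degrees $n$ and $\ell$ is
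$2^{-c\min\{n,\ell\}}$ times an atom. So the set $G$ of all atoms
defines an algebra $\mA'=\mA[G]$.

Given a series for $b\in\mA'$, we write $b_n$ for the sum of its terms
of degree $n$, and we use $b_{\le n}$, $b_{>n}$ etc.\ in the obvious
sense. The series for $b_n$ and $b_{\le n}$ converge in $\mA$.

\medskip
\textbf{Step 2.} \emph{The Leibniz inequality.}
Let $a,b\in\mA$ be given by series of masses $\alpha=\sum\alpha_n$ and
$\mu=\sum\mu_n$, where $\alpha_n$ and $\mu_n$ are the masses in degree
$n$. In $\mB$ we may rearrange the product as
\begin{equation}\label{eq:para}
 ab=\sum_na_nb_{\ge n}+\sum_na_{>n}b_n .
\end{equation}
The tail $b_{\ge n}=b-b_{<n}$ lies in $\mA$. Its $\mA$-norm is at most
$\nA b+2^{3cn}\mu$, and its $\mB$-norm is at most $2^{-4n}\mu$. Hence
$b_{\ge n}\in(\nA b+2^{3cn}\mu)U_n$, and \eqref{eq:atom} gives
\[
 \nA{a_nb_{\ge n}}\le\alpha_n2^{(3c-\beta)n}\big(\nA b+2^{3cn}\mu\big)
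 \le\alpha_n(\nA b+\mu).
\]
In the same way $\nA{a_{>n}b_n}\le\mu_n(\nA a+\alpha)$. So both series
in \eqref{eq:para} converge in $\mA$, and
$\nA{ab}\le\alpha(\nA b+\mu)+\mu(\nA a+\alpha)$. Taking infima and using
$\nP\cdot\le\nA\cdot$, we obtain \eqref{eq:step}.

\medskip
\textbf{Step 3.} \emph{The case $d=2$.}
Let $\nA a=1$, $\nB a=2^{-s}$ and $n=\lfloor s/5\rfloor$. By $(L_2)$ we
have $a/C_0\in Z_n$. Thus $2^{cn}a/C_0$ is an atom, and
$\nP a\le C_02^{-cn}\le2C_02^{-\eta s}$.

\medskip
\textbf{Step 4.} \emph{The case $d\ge3$.}
Put $r=d-1\ge2$. Let $y_1,\dots,y_r\in\mA'$ be given by series of mass
less than $1$, and assume $\nB{y_j}\le2^{-4k-2}$ for an integer $k\ge0$.
We will show that
\begin{equation}\label{eq:goal}
 \nP{y_1\cdots y_r}\le C2^{-ck},
\end{equation}
which gives $(L_{d-1})$ with exponent $c/4$.

Let $y_{j,n}$ be the part of degree $n$ of $y_j$, let $\mu_{j,n}$ be its
mass, and put $v_{j,n}=y_{j,0}+\dots+y_{j,n}$. For $n\le k$ we have
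\[
 \nA{v_{j,n}}\le2^{3cn},\qquad
 \nB{v_{j,n}}\le2^{-4k-2}+2^{-4n-4}\le2^{-4n-1},
\]
and so $v_{j,n}\in2^{3cn}U_{4n+1}$. Set $P_n=v_{1,n}\cdots v_{r,n}$. For
$1\le n\le k$,
\[
 P_n-P_{n-1}=\sum_{j=1}^rv_{1,n}\cdots v_{j-1,n}\;y_{j,n}\;
 v_{j+1,n-1}\cdots v_{r,n-1}.
\]
All factors $v$ in this sum lie in $2^{3cn}U_n$, and $y_{j,n}$ has at
least one of them as a neighbor. By \eqref{eq:atom}, the $j$-th term has
$\mA$-norm at most $\mu_{j,n}2^{(3cr-\beta)n}\le\mu_{j,n}$. Summing over
$n$ and $j$ gives $\nA{P_k}\le1+r=d$.

Furthermore $\nB{P_k}\le2^{-8k}$. For $u\in U_k$, condition $(L_d)$
gives
\[
 \nA{P_ku},\ \nA{uP_k}\le2^{3crk}C_02^{-\theta k}\le C_02^{-\beta k}.
\]
Thus $P_k\in\max\{d,C_0\}Z_k$, and $\nP{P_k}\le\max\{d,C_0\}2^{-ck}$.

It remains to estimate
\[
 y_1\cdots y_r-P_k=\sum_{j=1}^rv_{1,k}\cdots v_{j-1,k}\;w_j\;
 y_{j+1}\cdots y_r,\qquad w_j=y_j-v_{j,k}.
\]
Every factor has $\mA'$-norm at most $1$, and $w_j$ is a series of atoms
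of degree greater than $k$. By \eqref{eq:absorb}, each of the products
$w_jv_{l,k}$, $v_{l,k}w_j$ and $w_jw_l$ has $\mA'$-norm at most
$2^{-ck}$. Hence the terms with $j\ge2$ have norm at most $2^{-ck}$. The
first term has norm at most $2\cdot2^{-ck}$, since $y_2=v_{2,k}+w_2$.
This proves \eqref{eq:goal}.
\end{proof}

\subsection{Approaching the ambient algebra}
Once two factors are left, we continue with real interpolation. For
$0\le\tau<1$ let $\mI_\tau=\mA[G_\tau]$, where
$G_\tau=\bigcup_{s\ge0}2^{\tau s}U_s$, and denote its norm by
$\norm\cdot_\tau$. We say that the elements of $2^{\tau s}U_s$ have
degree $s$. Then $\mI_0=\mA$, the algebras increase with $\tau$, and
\begin{equation}\label{eq:interp}
 \norm a_\tau\le\nA a^{1-\tau}\nB a^\tau\qquad\text{for } a\in\mA .
\end{equation}

\begin{lem}\label{lem:interp}
Assume $(L_2)$ with exponent $\theta$, and let $\eta=\theta/140$. For
every $\tau\in[0,1)$ the algebra $\mI_\tau$ is a differential subalgebra
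of $\mI_{\tau'}$, where $\tau'=\tau+\eta(1-\tau)$.
\end{lem}

\begin{proof}
We first show that $\mI_\tau\subseteq\mB$ satisfies $(L_2)$ with the
same exponent $\theta$. Let $\norm y_\tau\le1$ and
$\nB y\le2^{-(1-\tau)s}$. Choose a series for $y$ of mass at most $2$,
and let $v$ be its part of degree less than $s$. Then
$\nA v\le2\cdot2^{\tau s}$. The other terms have $\mB$-norm at most
$2\cdot2^{-(1-\tau)s}$ in total, so $\nB v\le3\cdot2^{-(1-\tau)s}$. Thus
$v/3$ is itself a generator of degree $s$, and $y$ has a series of mass
at most $5$ in which all degrees are at least $s$.

If $g=2^{\tau p}u$ and $g'=2^{\tau q}u'$ have degrees $p,q\ge s$, then
\eqref{eq:interp} and $(L_2)$ give
\[
 \norm{gg'}_\tau\le2^{\tau(p+q)}\big(C_02^{-\theta s}\big)^{1-\tau}
 2^{-\tau(p+q)}\le C_02^{-\theta(1-\tau)s}.
\]
So the product of two elements $y$ as above has norm at most
$25C_02^{-\theta(1-\tau)s}$, as claimed.

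By Proposition~\ref{prop:step}, $\mI_\tau$ is a differential subalgebra
of an algebra $\mJ$ with $\norm a_\mJ\le C\norm a_\tau^{1-\eta}\nB a^\eta$.
For $u\in U_s$ this yields $\norm u_\mJ\le C2^{-\tau's}$. Hence
$G_{\tau'}$ is bounded in $\mJ$, and
$\norm\cdot_\mJ\le C\norm\cdot_{\tau'}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main2}]
Lemmas~\ref{lem:cauchy} and~\ref{lem:NH} give the equivalence of (a),
(b), (c) and the last assertion.

Assume (c). Applying Proposition~\ref{prop:step} $d-2$ times, we obtain
$\mA_0\subseteq\dots\subseteq\mA_{d-2}$ such that
$\mA_{d-2}\subseteq\mB$ satisfies $(L_2)$. For these indices we take
$\epsilon_j=1$. Now form the algebras $\mI_\tau$ of the pair
$\mA_{d-2}\subseteq\mB$, and let $\mA_{d-2+j}=\mI_{\tau_j}$ with
$1-\tau_j=(1-\eta)^j$. By Lemma~\ref{lem:interp} and \eqref{eq:interp},
condition (d) holds with $\epsilon_{d-2+j}=(1-\eta)^j$.

Assume (d), and fix $k\ge1$ with $\theta=1-\epsilon_k>0$. An element of
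$U_s$ has norm at most $1$ in every $\mA_j$ and at most $2^{-\theta s}$
in $\mA_k$. By \eqref{eq:diff} and induction on $j\le k$, a product of
$2^j$ elements of $U_s$ has norm at most $C_j2^{-\theta s}$ in
$\mA_{k-j}$. For $j=k$ this is $(L_{2^k})$.
\end{proof}

\subsection{Application: tensor products}
Norm control is a statement about one element at a time. Since it
implies a product rule, its polynomial form survives tensoring, in the
following qualitative sense.

\begin{cor}
Let $\mA$ be dense in $\mB$ and have polynomial norm control. For every
unital Banach algebra $\mC$, an element of the projective tensor product
$\mA\hat\otimes\mC$ is invertible if and only if its image in
$\mB\hat\otimes\mC$ is invertible.
\end{cor}

\begin{proof}
Suppose that the image of $y\in\mA\hat\otimes\mC$ has norm less than
$1$. Split $y$ into a finite tensor and a small remainder. By density,
the norm of the finite tensor in $\mB\hat\otimes\mC$ can be computed
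from representations with first factors in $\mA$. Hence
$y=\sum a_j\otimes c_j$ with $\nB{a_j}\le1$, $\sup\nA{a_j}<\infty$ and
$\sum\norm{c_j}<1$. By Lemma~\ref{lem:long}, the spectral radius of $y$
is less than $1$.

If the image of $w$ is invertible, density provides
$w'\in\mA\hat\otimes\mC$ such that this argument applies to $y=e-ww'$
and to $y=e-w'w$. So $w$ is invertible. The other implication is clear.
\end{proof}

\section{Construction of the Dirac operator}

In this section $\mB$ is a unital $C^*$-algebra and $\mA$ is a matrix
normed $*$-subalgebra. Call $(\pi,D_0)$ \emph{admissible} if $\pi$ is a
unital $*$-representation of $\mB$, $D_0$ is a bounded self-adjoint
operator on the same space, and
\[
 \norm{[D_0,\pi(x)]}\le\nA x\qquad\text{for all } k
 \text{ and all } x\in M_k(\mA).
\]
Take the direct sum over one admissible pair from each unitary
equivalence class, on Hilbert spaces of dimension at most the
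cardinality of $\mB$. Since $D_0=0$ is always allowed, we obtain a
faithful representation of $\mB$ and a self-adjoint operator $D$ with
\begin{equation}\label{eq:univ}
 L_D(b)=\sup_{(\pi,D_0)}\norm{[D_0,\pi(b)]}.
\end{equation}
The Bernstein inequality \eqref{eq:bern} holds by construction. The
substance of Theorem~\ref{main1} is the following estimate.

\begin{prop}\label{prop:jackson}
If all $M_n(\mA)$ satisfy \eqref{eq:pnc} with the same $C$ and $N$, then
$D$ satisfies the Jackson inequality \eqref{eq:jack} with $K=2(N+1)^2$.
\end{prop}

\begin{proof}[Proof of Theorem~\ref{main1}]
The implication (a) $\Rightarrow$ (b) follows from
Lemma~\ref{lem:cauchy} and Proposition~\ref{prop:jackson}.

Assume (b). By Lemma~\ref{lem:NH}, Lemma~\ref{lem:long} holds on all
matrix levels with the same $d,\alpha,C_1$. Let $a\in M_n(\mA)$ be
invertible in $M_n(\mB)$, with $\nA a=1$ and $\kappa=\nB{a\inv}\ge1$.
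Let $0<\epsilon\le1/\kappa$. By \eqref{eq:bern} and \eqref{eq:rules},
$\nD{a\inv}\le2\epsilon^{-2}$. We apply \eqref{eq:jack} to
$\frac12\epsilon^2a\inv$ with $t=\epsilon^3/2$. This gives
$b\in M_n(\mA)$ such that $x=e-ab$ satisfies
\[
 \nB x\le\epsilon,\qquad \nA b,\ \nA x\le C_2\epsilon^{-3K-2},
\]
with a constant $C_2\ge1$. Now fix
$\epsilon=\min\{1/\kappa,\,1/(C_1C_2),\,1/2\}$. Lemma~\ref{lem:long},
applied to $x/\epsilon$, yields
\[
 \nA{x^r}\le\epsilon^{\,r-(3K+4)dr^\alpha}.
\]
Since $\alpha<1$, there is an $r$, independent of $a$ and $n$, for which
the exponent is at least $1$. Then $\nA{x^r}\le1/2$. By \eqref{eq:geom}
with $m=r$, the inverse $a\inv=b(e-x)\inv$ lies in $M_n(\mA)$, and
\[
 \nA{a\inv}\le2r\big(C_2\epsilon^{-3K-2}\big)^r .
\]
As $1/\epsilon$ is at most a constant times $\kappa$, this proves (a).

It remains to construct the finite chain. Let $(\mA_j)$ be the chain of
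Theorem~\ref{main2}, and fix $k$ with $(K+1)\epsilon_k<1$. For $b\in\mB$
with $\nD b\le1$, let $a_l$ be the approximant in \eqref{eq:jack} for
$t=2^{-l}$. By \eqref{eq:LK},
\[
 \norm{a_{l+1}-a_l}_{\mA_k}\le C'2^{\,l((K+1)\epsilon_k-1)},
\]
which is summable. So $\Lip(D)$ embeds continuously into $\mA_k$.
Consider the algebras $\mA_j\cap\Lip(D)$, $0\le j\le k$, with the norms
$\norm a_{\mA_j}+L_D(a)$. By \eqref{eq:rules}, each is a Banach
$*$-algebra and a differential subalgebra of the next one. Up to
equivalence of norms, the first is $\mA$ and the last is $\Lip(D)$.
\end{proof}

\begin{rem}
The proof of (b) $\Rightarrow$ (a) takes place on a single matrix level.
So the power inequality, together with \eqref{eq:bern} and
\eqref{eq:jack} for $n=1$, gives polynomial norm control also for Banach
algebras without matrix norms.
\end{rem}

We turn to the proof of Proposition~\ref{prop:jackson}. The plan is to
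express a Lipschitz element, up to a small error, through the inverse of
a large and well-conditioned matrix over $\mA$.

Real and imaginary parts can be treated separately, so we assume that
\[
 b=b^*\in\mM:=M_n(\mB),\qquad \nD b\le1,\qquad 0<t\le1 .
\]
Put $\gamma=t/2$. All constants below are independent of $n$, $b$ and
$t$. For a finite column $v=(v_j)$ over $\mM$ we write
\[
 \br v=\sum_jv_j^*\otimes v_j\in\mM\otimes\mM
\]
in the algebraic tensor product. A \emph{test matrix} is a self-adjoint
square matrix $X$ over $M_n(\mA)$ with $\nA X\le1$.

\medskip
\textbf{Step 1.} \emph{A tensor identity.}

\begin{lem}\label{lem:cone}
There are a test matrix $X$ and columns $c,p,q$ over $\mM$ such that
\begin{equation}\label{eq:constraint}
 \tfrac13c^*c+\gamma^{-2}q^*q\le e
\end{equation}
and
\begin{equation}\label{eq:tensor}
 \br{b+i}-\br{b-i}=\br{(X+i)c}-\br{(X-i)c}+\br p-\br q .
\end{equation}
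\end{lem}

\begin{proof}
Let $\mV$ be the real span of the tensors $\br v$. By polarization,
$\mM\otimes\mM=\mV\oplus i\mV$. Let $\Gamma\subseteq\mV$ be the set of
all right-hand sides of \eqref{eq:tensor}, subject to
\eqref{eq:constraint}. Taking direct sums of test matrices shows that
$\Gamma$ is convex. It is absorbing, because every element of $\mV$ has
the form $\br p-\br q$.

Suppose that $\omega=\br{b+i}-\br{b-i}$ is not in $\Gamma$. By the
Hahn--Banach theorem there is a real linear functional $\varphi$ on
$\mV$ with $\varphi\le1$ on $\Gamma$ and $\varphi(\omega)\ge1$. Put
$Q(v)=-\varphi(\br v)$. Since $p$ is unrestricted, $Q\ge0$. Extending
$\varphi$ complex linearly, we see that $Q$ is the quadratic form of a
positive sesquilinear form on $\mM$.

For a test matrix $X$ and arbitrary columns $c,q$, set
\[
 h=\tfrac13c^*c+\gamma^{-2}q^*q,\qquad
 \sigma=Q((X-i)c)-Q((X+i)c)+Q(q).
\]
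By homogeneity, the bound for $\varphi$ on $\Gamma$ gives
$\sigma\le\nB h$. The elements $h-\sigma e$ therefore form a convex cone
that does not meet the open cone of strictly negative elements of $\mM$.
Separating the two cones, we obtain a state $\rho$ on $\mM$ with
\begin{equation}\label{eq:state}
 \sigma\le\rho(h)\qquad\text{for all } X,c,q .
\end{equation}

Let $(\Pi,\xi)$ be the GNS representation of $\rho$. The case $c=0$ of
\eqref{eq:state} shows that $Q(x)=(T\Pi(x)\xi\mid\Pi(x)\xi)$ for a
bounded positive operator $T$. For self-adjoint $Y$ we have
\begin{equation}\label{eq:comm}
 (Y+i)T(Y-i)-(Y-i)T(Y+i)=2i[T,Y].
\end{equation}
So the case $q=0$ of \eqref{eq:state}, applied to $X$ and to $-X$, gives
$\norm{[T,\Pi(X)]}\le1/6$. Put $\tilde D=6T$. Using the test matrices
$\left(\begin{smallmatrix}0&x\\x^*&0\end{smallmatrix}\right)$, we
conclude that
\begin{equation}\label{eq:tildeD}
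 \norm{[\tilde D,\Pi(x)]}\le\nA x\qquad
 \text{for all square matrices } x \text{ over } M_n(\mA).
\end{equation}
On the other hand, \eqref{eq:comm} gives
\begin{equation}\label{eq:three}
 1\le\varphi(\omega)=Q(b-i)-Q(b+i)\le\tfrac13\norm{[\tilde D,\Pi(b)]}.
\end{equation}

Finally we pass from $\mM$ back to $\mB$. The representation $\Pi$ is
the $n$-fold amplification of a representation $\pi$ of $\mB$. By
\eqref{eq:tildeD}, $\norm{w^*\tilde Dw-\tilde D}\le1$ for every unitary
$w\in M_n(\bC)$. The average of $w^*\tilde Dw$ over the unitary group
thus has the form $D_0\otimes1_n$, with
$\norm{\tilde D-D_0\otimes1_n}\le1$. For $x\in M_k(\mA)$, the matrix
$x\otimes1_n$ has the same norm as $x$ and commutes with every $w$.
Hence \eqref{eq:tildeD} shows that $(\pi,D_0)$ is admissible. By
\eqref{eq:univ},
\[
 \norm{[\tilde D,\Pi(b)]}\le L_D(b)+2\nB b\le2 ,
\]
which contradicts \eqref{eq:three}.
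\end{proof}

\textbf{Step 2.} \emph{A linear system with scalar coefficients.}
Let $V=(X-i)(X+i)\inv$ and $v=(X+i)c$. Then $V$ is unitary, and
\eqref{eq:constraint} gives $\nB v^2\le6$ and $\nB q\le\gamma$. Identity
\eqref{eq:tensor} says that $\br u=\br{u'}$ for the columns
\[
 u=(b+i,\ Vv,\ q)^T,\qquad u'=(b-i,\ v,\ p)^T .
\]
Let $f$ be a linear functional on $\mM$, and put
$f^*(x)=\overline{f(x^*)}$. Applying $f^*\otimes f$, we see that the
scalar vectors $f(u)$ and $f(u')$ have the same Euclidean length. So
$f(u)\mapsto f(u')$ is a well-defined linear isometry between two
finite-dimensional spaces. Extend it by zero on the orthogonal
complement. Since the functionals separate points, the resulting scalar
matrix maps $u$ to $u'$. After deleting the rows that belong to $p$, we
have a scalar matrix $W$ with $\norm W\le1$ and
\begin{equation}\label{eq:system}
 \begin{pmatrix}b-i\\ v\end{pmatrix}=
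 \begin{pmatrix}W_{11}&W_{12}&W_{13}\\ W_{21}&W_{22}&W_{23}\end{pmatrix}
 \begin{pmatrix}b+i\\ Vv\\ q\end{pmatrix}.
\end{equation}

\medskip
\textbf{Step 3.} \emph{Regularization.}
Let $\lambda=1-t^2/24$ and $R=(e-\lambda W_{22}V)\inv$, so that
$\nB R\le24t^{-2}$. Define
\[
 F=W_{11}+\lambda W_{12}VRW_{21},\qquad v'=RW_{21}(b+i),\qquad
 E=(b-i)-F(b+i).
\]
Then
\[
 \begin{pmatrix}F(b+i)\\ v'\end{pmatrix}
 =W\begin{pmatrix}b+i\\ \lambda Vv'\\ 0\end{pmatrix}.
\]
We subtract this from \eqref{eq:system}. Since $W$ is a contraction and
$V$ is unitary, we obtain, with $y=v-\lambda v'$,
\[
 E^*E+(v-v')^*(v-v')\le y^*y+q^*q .
\]
Now $y=\lambda(v-v')+(1-\lambda)v$, and the map $y\mapsto y^*y$ is
operator convex. Therefore $E^*E\le(1-\lambda)v^*v+q^*q$, and
\[
 \nB E^2\le6(1-\lambda)+\gamma^2=t^2/2 .
\]
From $(e-F)(b+i)=2i+E$ we see that $e-F$ is invertible, with
$\nB{(e-F)\inv}\le\sqrt2$. The same identity gives $(e-F)b=i(e+F)+E$.
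Consequently
\[
 a=i(e-F)\inv(e+F)\qquad\text{satisfies}\qquad
 \nB{b-a}\le\sqrt2\,\nB E\le t .
\]

\medskip
\textbf{Step 4.} \emph{The norm of the approximant.}
We now use norm control three times. First, $\nA{X+i}\le2$ and
$\nB{(X+i)\inv}\le1$. So $V$ is a matrix over $\mA$, and $\nA V$ is
bounded by a constant. Second, the $\mA$-norm of $e-\lambda W_{22}V$ is
then also bounded by a constant. Hence $\nA R$ and $\nA F$ are at most
$C't^{-2(N+1)}$. Third, \eqref{eq:pnc} for $e-F$ shows that
$a\in M_n(\mA)$ and
\[
 \nA a\le C''(1+\nA F)^{N+1}\le C'''t^{-2(N+1)^2}.
\]
This completes the proof of Proposition~\ref{prop:jackson}.\hfill$\Box$

\section{Optimality and Lack of Smoothness}

\textbf{The number of factors.}
Lemmas~\ref{lem:cauchy} and~\ref{lem:NH} show that norm control of
degree $N$ implies $(L_d)$ with $d=\nu(N+1)$. This value cannot be
lowered.

\begin{prop}
For every $N$ there is a pair with polynomial norm control of degree $N$
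that does not satisfy $(L_d)$ for $d=\nu(N+1)-1$.
\end{prop}

\begin{proof}
Let $R$ be the free algebra without unit on $X_1,\dots,X_d$ modulo the
ideal generated by all $(N+1)$-st powers. It is graded and
finite-dimensional, and $X_1\cdots X_d\ne0$ by the minimality of
$\nu(N+1)$. On $S=\bC e\oplus R$ consider the algebra norms
$\norm a_t=\sum_jt^j\norm{a^{(j)}}$, $t\in\bN$. Here $a^{(j)}$ is the
component of degree $j$, and $\norm\cdot$ is the quotient of the
$\ell^1$-norm of the coefficients.

If $a=\lambda e-x$ with $x\in R$ is invertible, then
$a\inv=\sum_{j=0}^N\lambda^{-j-1}x^j$ and
$|\lambda|\inv\le\norm{a\inv}_1$. Therefore
\[
 \norm{a\inv}_t\le(N+1)\norm a_t^N\norm{a\inv}_1^{N+1}.
\]
Let $\mB$ and $\mA$ consist of the sequences $(a_t)$ in $S$ with finite
norm $\sup_t\norm{a_t}_1$ and $\sup_t\norm{a_t}_t$, respectively. This
pair satisfies \eqref{eq:pnc}. The elements $X_j/t$, placed in the
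$t$-th coordinate, lie in $U_{\log_2t}$. The $\mA$-norm of their product
is $\norm{X_1\cdots X_d}>0$ for every $t$.
\end{proof}

For $N=1$ this already happens in a $C^*$-algebra.

\begin{ex}\label{ex:pauli}
Let $\sigma_1,\sigma_2\in M_2(\bC)$ be anticommuting self-adjoint
unitaries. For $t\in\bN$,
\[
 \norm{\alpha_0+\alpha_1\sigma_1+\alpha_2\sigma_2+\alpha_3\sigma_1\sigma_2}_t
 =|\alpha_0|+t|\alpha_1|+t|\alpha_2|+t^2|\alpha_3|
\]
is a $*$-algebra norm that dominates the operator norm. Since
$a\inv=(\tr a-a)/\det a$ and $|\det a|\ge\norm{a\inv}^{-2}$, we have
$\norm{a\inv}_t\le3\norm a_t\norm{a\inv}^2$. Form $\mA$ as above inside
$\mB=\ell^\infty(\bN,M_2(\bC))$. Then $\mA$ obeys the quotient rule
\[
 \nA{a\inv}\le3\nA a\nB{a\inv}^2 .
\]
But $\norm{\sigma_1\sigma_2}_t=\norm{\sigma_1}_t\norm{\sigma_2}_t=t^2$.
So $\mA$ is not a differential subalgebra, and $(L_2)$ fails for every
$\theta>0$.
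\end{ex}

\medskip
\textbf{Superpolynomial control.}
The next example is a version in infinitely many variables of the
algebras of Dales and Davie~\cite{DD73}. In one variable their norm
control was estimated in~\cite{GK2}.

\begin{prop}
Let $\psi:[1,\infty)\to[1,\infty)$ satisfy
$\log\psi(t)/\log t\to\infty$. There is an inverse-closed Banach
$*$-subalgebra $\mA$ of $\mB=C(\bT^\bN)$ with
$\nA{f\inv}\le C\psi(\nB{f\inv})$ whenever $\nA f\le1$, for which
$(L_d)$ fails for every $d$.
\end{prop}

\begin{proof}
Choose a log-convex sequence with $M_0=M_1=1$ and
$M_r\ge2^r\sup_tt^{r+1}/\psi(t)$ for $r\ge2$. Log-convexity gives
$M_iM_j\le M_{i+j}$ and
\begin{equation}\label{eq:logconv}
 M_rM_{j_1}\cdots M_{j_r}\le M_{j_1+\dots+j_r}
 \qquad\text{for } j_1,\dots,j_r\ge1 .
\end{equation}
For finite $S\subseteq\bN$ let $\partial_S=\prod_{l\in S}\partial_l$.
Let $\mA$ consist of the functions for which all $\partial_Sf$ exist and
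are continuous, and
\[
 \nA f=\sum_{j\ge0}\frac{p_j(f)}{M_j}<\infty,\qquad
 p_j(f)=\frac1{j!}\sup_{|S|=j}\norm{\partial_Sf}_\infty .
\]
By the Leibniz formula this is a Banach $*$-algebra. Let $\nA f\le1$ and
$\kappa=\nB{f\inv}<\infty$. The chain rule gives, for $j\ge1$,
\[
 p_j(f\inv)\le\sum_{r=1}^j\kappa^{r+1}
 \sum_{\substack{j_1+\dots+j_r=j\\ j_1,\dots,j_r\ge1}}
 p_{j_1}(f)\cdots p_{j_r}(f).
\]
With \eqref{eq:logconv} we get
$\nA{f\inv}\le\sum_{r\ge0}\kappa^{r+1}/M_r\le C\psi(\kappa)$.

The functions $x_l(\vartheta)=e^{in\vartheta_l}/(n+1)$ have $\mA$-norm
$1$ and $\mB$-norm $1/(n+1)$. However,
$\nA{x_1\cdots x_d}\ge2^{-d}/(d!\,M_d)$ for all $n\ge1$.
\end{proof}

\medskip
\textbf{The length of the chain.}
Under the conditions of Theorem~\ref{main2} the chain need not reach
$\mB$ in finitely many steps. Let $\mA\subseteq C(\bT)$ be the Beurling
algebra with norm $\norm f_w=\sum|\hat f(n)|w(n)$, where
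$w(n)=e^{\sqrt{|n|}}$. For $|n|\le|m|$ we have
$w(m+n)\le w(m)w(n)^{1/2}$, and H\"older's inequality gives
$\norm f_{w^{1/2}}\le C\norm f_w^{3/4}\norm f_\infty^{1/4}$. So $(L_2)$
holds. If there were a chain of $k$ differential inclusions from $\mA$
to $C(\bT)$, then repeated use of \eqref{eq:diff} would give
$\log\nA{z^{2^m}}=O(m^k)$ for the coordinate function $z$. In fact this
logarithm equals $2^{m/2}$.

This algebra does not have polynomial norm control: by Cauchy's
inequality, \eqref{eq:pnc} would force $\nA{z^n}$ to grow polynomially.
When polynomial control holds uniformly on all matrix levels, the chain
can be made finite by Theorem~\ref{main1}. Our proof of this fact inverts
matrices of unbounded size. We do not know whether a finite chain exists
when \eqref{eq:pnc} is assumed for $\mA$ alone.

\end{document}
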